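\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\cost}{\mathfrak{c}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dd}{\,{\rm d}}

\title{The variance and distribution of rough numbers in short intervals under the Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For primes in short intervals, the conjectured variance and Gaussian law are known only under hypotheses that go beyond the Riemann Hypothesis. We show that RH alone suffices for integers of size $X$ with no prime factor up to $y$, where $y$ may be as large as $X^{1/\log\log X}$. We find the asymptotic variance about the local mean in intervals of length up to $X^{1/2-\varepsilon}$, and prove a Gaussian law for intervals of length $X^{o(1)}$. For intervals whose length is a power of $X$, earlier asymptotics required $y\le(\log X)^{O(1)}$. At almost all scales our formula holds for every $y=X^{o(1)}$. For lengths up to $X^{1/6-\varepsilon}$ we prove the sharp lower bound unconditionally.
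\end{abstract}

\section{Introduction}
\subsection{Primes in short intervals}
It is conjectured that, for $1\le H\le X^{1-\varepsilon}$,
\begin{equation}\label{eq:GM}
\frac1X\int_0^X\Big(\sum_{x<n\le x+H}\Lambda(n)-H\Big)^2\dd x\sim H\log (X/H).
\end{equation}
The Riemann Hypothesis (RH) yields an upper bound that is too large by a logarithm \cite{Sel,SV}. Given RH, the asymptotic \eqref{eq:GM} is equivalent to the Strong Pair Correlation Conjecture, by work of Goldston and Montgomery \cite{GM}. Montgomery and Soundararajan \cite{MS} deduced a Gaussian law, for $H=X^{o(1)}$ with $H/\log X\to\infty$, from the Hardy--Littlewood Conjecture with square-root error terms. We ask how close to the primes one can get while assuming only RH.

\subsection{Rough numbers}
Let $\alpha_y$ be the indicator of the integers with no prime factor $\le y$. It has period $q_y=\prod_{p\le y}p$ and mean $P_y=\prod_{p\le y}(1-1/p)$. For an arithmetic function $g$ write $S_hg(x)=\sum_{x<n\le x+h}g(n)$. The variance over a complete period is \cite{HS}, \cite[Lem.~1.5]{G}
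\begin{equation}\label{eq:M}
M(H,y):=\frac1{q_y}\sum_{x\bmod q_y}(S_H\alpha_y(x)-HP_y)^2
=\prod_{2<p\le y}\Big(1-\frac2p\Big)\sum_{n\mid q_y/2}g_y(n)\Big\{\frac H{2n}\Big\}\Big(1-\Big\{\frac H{2n}\Big\}\Big),
\end{equation}
where $g_y(n)=\prod_{p\mid n}p/(p-2)$. The difficulty is to average over a range of $x$ much shorter than $q_y$. Gorodetsky \cite{G} proved unconditionally that
\[V(X,H,y):=\frac1X\int_0^X(S_H\alpha_y(x)-HP_y)^2\dd x\sim M(H,y)\]
when $H\to\infty$, $y\ge(2+\varepsilon)\log H$ and
\begin{equation}\label{eq:old}
\Big(1+\frac{\log\log H}{\log y}\Big)\frac{\log H}{\log\log H}\le(1-\varepsilon)\frac{\log X}{\log y}.
\end{equation}
If $H=X^{b}$, this forces $y\le(\log X)^{1/b-1}$. If $y=X^{1/\log\log X}$, it forces $H\le(\log X)^{O(\log\log\log X)}$.

He also showed that in general $1-\varepsilon$ cannot be raised to $2+\varepsilon$, because the density of rough numbers near $X$ is not exactly $P_y$. He expected a more accurate centering to give an asymptotic beyond this barrier, and left this open \cite[\S1.6.2]{G}.

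\subsection{Main results}
As in \cite{MR}, we center the count by the average over a longer interval. Put
\[V^*(X,H,y):=\frac1X\int_X^{2X}\Big(S_H\alpha_y(x)-\frac HKS_K\alpha_y(x)\Big)^2\dd x,\qquad K=\lfloor X^{2/3}\rfloor .\]
Under RH, the trade-off \eqref{eq:old} between $H$ and $y$ then disappears.

\begin{thm}\label{thm:main}
Assume RH and fix $\varepsilon\in(0,1/2)$ and $A>0$. Uniformly for
\[2\le y\le X^{1/\log\log X},\qquad 1\le H\le\min\{X^{1/2-\varepsilon},q_y/2\},\]
we have
\[V^*(X,H,y)=M(H,y)\big(1+O((\log X)^{-A})\big).\]
\end{thm}

The condition $H\le q_y/2$ reflects periodicity, and is automatic for large $X$ once $y\ge\frac12\log X$. The size of $M(H,y)$ is given in \cite[Thm.~1.3]{G}. For instance, if also $H\to\infty$ and $y\ge\exp((\log\log H)^{5/3+\varepsilon})$, we get
\[V^*(X,H,y)\sim HP_y\,e^{-\gamma_0}\int_{\log H/\log y}^\infty\rho(u)\dd u,\]
where $\rho$ is the Dickman function and $\gamma_0$ is Euler's constant.

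Theorem~\ref{thm:main} follows from an estimate in which $y$ may be a fixed power of $X$. Throughout,
\[v:=\log X/\log y.\]

\begin{thm}\label{thm:avg}
Assume RH and fix $\varepsilon\in(0,1/2)$. There are $c,v_0>0$ such that, whenever $y\ge\frac12\log X$, $v\ge v_0$ and $1\le H\le X^{1/2-\varepsilon}$,
\[\frac1{\log y}\sum_{0\le i\le\log y}\Big|\frac{V^*(2^iX,2^iH,y)}{M(2^iH,y)}-1\Big|\ll v^{-cv}.\]
\end{thm}

Thus $V^*\sim M$ at almost all of these scales if $v\to\infty$, however slowly. We also obtain the analogue of the Gaussian law of \cite{MS}.

\begin{thm}\label{thm:clt}
Assume RH. Let $X\to\infty$ with $y\le X^{1/\log\log X}$, $H=X^{o(1)}$ and $\log\min\{H,y\}/\log\log X\to\infty$. For $x$ uniform in $[X,2X]$,
\[M(H,y)^{-1/2}\Big(S_H\alpha_y(x)-\frac HKS_K\alpha_y(x)\Big)\]
converges in distribution to a standard Gaussian.
\end{thm}

In a shorter range, half of Theorem~\ref{thm:main} needs no hypothesis.

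\begin{thm}\label{thm:lower}
Fix $\varepsilon\in(0,1/6)$. Unconditionally, $V^*(X,H,y)\ge(1-o(1))M(H,y)$ as $X\to\infty$, uniformly for $2\le y\le X^{1/\log\log X}$ and $1\le H\le\min\{X^{1/6-\varepsilon},q_y/2\}$.
\end{thm}

\subsection{Structure of paper}
A sieve of level $y^u$ approximates $\alpha_y$ with an error of density about $u^{-u}$. Bounding this error in absolute value costs $H^2u^{-u}$ in the variance, which is the origin of \eqref{eq:old}. Our main step, Proposition~\ref{prop:key}, shows that on RH the centered error has square-root cancellation: it costs only $Hu^{-u}e^{O(u)}$.

In \S\ref{sec:per} we collect facts about complete periods. In \S\ref{sec:sieve} we construct the sieve weights. In \S\ref{sec:RH}, the core of the paper, we bound the Dirichlet series of the error on the critical line. In \S\ref{sec:short} we pass to short intervals, and in \S\ref{sec:final} we deduce the theorems.

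\subsection{Discussion}
\subsubsection{Earlier work}
Gorodetsky, Matom\"aki, Radziwi{\l}{\l} and Rodgers \cite{GMRR} treated the variance of squarefrees by using Fourier series for small divisors and Dirichlet polynomials for large ones, and we follow this plan. Squarefrees were shown to be Gaussian in \cite{GMR}. On RH, Chinis \cite{C} bounded the variance of the Liouville function, up to logarithms, in a subpolynomial range of $H$.

Our weights are a smoothed form of the Brun--Hooley sieve \cite{FH}. Truncating an Euler product in blocks on the critical line goes back to Harper \cite{Ha} and to Radziwi{\l}{\l} and Soundararajan \cite{RS}. Section~\ref{sec:RH} builds on Soundararajan's method \cite{S}; see Heap \cite{He} for moments of $\zeta$ divided by a partial Euler product. Here we need such bounds in the presence of a very long Dirichlet polynomial, with no loss of $\log X$, and with a sharp cutoff at $y$. Theorem~\ref{thm:lower} is proved by testing against a truncated expansion, an idea used for primes in \cite{GY}.

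\subsubsection{Limitations}
We do not reach the primes, nor an asymptotic for fixed $v$. The exponent $1/2$ is the limit of the method, since the sieve level must lie between $H$ and $X/H$. Our theorems concern $V^*$, and we make no claim about the conjecture on $V$ in \cite[Conj.~2]{G}.

\subsection{Conventions}
The parameters $X$ and $H$ are integers, and $\tau$ is the divisor function. We put $\DD g=S_Hg-(H/K)S_Kg$ and $\|F\|_X^2=X^{-1}\int_X^{2X}|F|^2$, so that $V^*=\|\DD\alpha_y\|_X^2$. Functions on $\mathbb{Z}$ are extended to $\mathbb{R}$ through $\lfloor x\rfloor$. The mean square of a periodic function is $\|F\|_\per^2$. We write $X_i=2^iX$, $H_i=2^iH$, $K_i=\lfloor X_i^{2/3}\rfloor$, and $\DD_i$ for the corresponding operator.

Implied constants and the letter $C$ may depend on all fixed parameters, and $C$ may change from line to line. Unless stated otherwise, $y\ge\frac12\log X$ and $v$ is sufficiently large. Then $X$ and $y$ are large, $v\le y$ and $v^v\le X$.

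\section{Main term estimates}\label{sec:per}
Put $\sigma_0=1-\log v/\log y\in[0,1]$. By convexity, $p^{1-\sigma_0}\le1+v\log p/\log y$ for $p\le y$. Hence
\begin{equation}\label{eq:rankin}
\sum_{p\le y}p^{-\sigma_0}\le\log\log y+O(v).
\end{equation}

\begin{lem}\label{lem:M}
\begin{enumerate}
\item For all $y\ge2$ and $1\le H\le q_y/2$ we have $M(H,y)\gg1/(y\log^2y)$.
\item Fix $0<b<b'\le1/2$. If $H\le X^b$, then $M(H,y)\ge Hv^{-b'v}/\log y$.
\item If $h\ge X^{2/3}/2$, then $M(h,y)\ll hv^{-2v/3}e^{Cv}(\log y)^3$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:M},
\begin{equation}\label{eq:Mlow}
M(H,y)\gg\frac H{\log^2y}\sum_{n\mid q_y/2,\ n\ge H}\frac{g_y(n)}n .
\end{equation}
If $H\le q_y/2$, some divisor of $q_y/2$ lies in $[H,Hy]$. This gives the first part.

For the second, fix $\eta\in(0,1/4)$ with $b(1+2\eta)<b'$. If $y\le(\log X)^{1+2\eta}$, then $v^v\ge X^{1/(1+2\eta)-o(1)}$ and $q_y\ge X^{1/2-o(1)}$, so the first part suffices. Otherwise restrict \eqref{eq:Mlow} to $n=n_1n_2$, where $n_1$ is composed of primes $\le y^{1-\eta}$ and $n_2$ is a product of $m=\lceil bv/(1-\eta)\rceil$ distinct primes in $(y^{1-\eta},y]$. The sum over $n_1$ is $\gg\log y$. Since $m=o(y^{1-\eta})$, the sum over $n_2$ is at least $(\eta/2)^m/m!\ge v^{-bv/(1-\eta)}e^{-Cv}$. This is enough.

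Finally, $M(h,y)\le\sum_{n\mid q_y/2}g_y(n)(h/n)^{\sigma_0}\le h^{\sigma_0}\prod_{p\le y}(1+3p^{-\sigma_0})$, and \eqref{eq:rankin} gives the third part.
\end{proof}

For a sequence $c$ let
\[\widetilde c(r)=\sum_{d:\ r\mid d}\frac{c(d)}d,\qquad \QQ(c)=\sum_{r\ge1}r|\widetilde c(r)|^2,\qquad G_h(\xi)=\sum_{n\le h}e(n\xi).\]
If $c$ has finite support and $x,h$ are integers, then
\begin{equation}\label{eq:fourier}
S_h(1*c)(x)-h\widetilde c(1)=\sum_{r>1}\widetilde c(r)\sum_{\substack{a\bmod r\\(a,r)=1}}G_h(a/r)e(ax/r).
\end{equation}
By orthogonality,
\begin{equation}\label{eq:G}
\sum_{0<a<r}|G_h(a/r)|^2=r^2\{h/r\}(1-\{h/r\})\le rh,
\end{equation}
and therefore
\begin{equation}\label{eq:Qbound}
\|S_h(1*c)-h\widetilde c(1)\|_\per^2\le h\QQ(c).
\end{equation}
We have $\alpha_y=1*\beta$ with $\beta(d)=\mu(d)\mathbf 1_{d\mid q_y}$, and $\widetilde\beta(r)=\mathbf 1_{r\mid q_y}P_y\mu(r)/\phi(r)$. In particular $|\widetilde\beta(r)|\le1/r$.

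If $F$ is a linear combination of the functions $e(ax/r)$ on $\mathbb{Z}$ with $r\le D$, its frequencies are $D^{-2}$-spaced. Hilbert's inequality \cite{MV74} then gives
\begin{equation}\label{eq:LS}
\|F\|_X^2=(1+O(D^2/X))\|F\|_\per^2 .
\end{equation}

\section{Construction of sieve weights}\label{sec:sieve}
Fix $\theta>0$ and $0<\delta\le1/100$ with $\theta+5\delta\le1/2$, and put
\[D=X^{\theta+3\delta},\qquad \Delta=v^{-\theta v}e^{Cv}.\]

\begin{proposition}\label{prop:key}
There is a real sequence $\lambda$, supported on $[1,D]$, such that
\begin{equation}\label{eq:keya}
\QQ(\beta-\lambda)\ll\Delta/\log y .
\end{equation}
If RH holds and $H\le X^{1/2}/y$, then moreover
\begin{equation}\label{eq:keyb}
\sum_{0\le i\le\log y}H_i^{-1}\|\DD_i(\alpha_y-1*\lambda)\|_{X_i}^2\ll\Delta .
\end{equation}
\end{proposition}

In this section we define $\lambda$ and prove \eqref{eq:keya}. Fix a smooth nonincreasing function $w$, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Let
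\[y_j=y^{\delta^{3j}},\qquad k_j=\lfloor\theta v\delta^{-2j}\rfloor,\qquad y_*=\delta\log X,\]
and let $J\ge1$ be least with $y_J\le y_*$. Note that $y_J\ge y_*^{\delta^3}$ is large. Define
\[W_0(p)=\mathbf 1_{p\le y},\qquad W_j(p)=\max\Big\{w\Big(\frac{\log p}{\log y_j}\Big),\mathbf 1_{p\le y_*}\Big\}\quad(1\le j\le J),\qquad a_j=W_j-W_{j+1}.\]
For $0\le j<J$ we have $0\le a_j\le1$, and $a_j$ is supported on $\max\{y_*,y_{j+1}^{1/2}\}<p\le y_j$. On this support $\sum1/p\ll1$. Also $p\ge4k_j$ there, because $k_j\le\log X/\log y_j\le\log X/\log y_*$.

Write
\[\prod_p(1-\xi p^{-s})^{a_j(p)}=\sum_{m\ge0}e_{j,m}(s)\xi^m,\]
so that $e_{j,m}$ is a Dirichlet polynomial supported on products of $m$ primes from the support of $a_j$. Put
\[E_j=\sum_{m\ge0}e_{j,m},\qquad N_j=\sum_{m<k_j}e_{j,m},\qquad Z_j(s)=\prod_p(1-p^{-s})^{W_j(p)}.\]
Then $Z_j=E_jZ_{j+1}$, $Z_0=\sum\beta(d)d^{-s}$ and $Z_J=\prod_{p\le y_*}(1-p^{-s})$. We define $\lambda$ by
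\[\sum_d\lambda(d)d^{-s}=N_0\cdots N_{J-1}Z_J .\]
The length of this polynomial is at most $4^{y_*}\prod_jy_j^{k_j}\le X^{2\delta+\theta/(1-\delta)}\le D$. Telescoping,
\begin{equation}\label{eq:tele}
\sum_d(\beta-\lambda)(d)d^{-s}=\sum_{0\le j<J}N_0\cdots N_{j-1}(E_j-N_j)Z_{j+1}.
\end{equation}
As the $k_j$ are distinct integers, the least being $\lfloor\theta v\rfloor$,
\begin{equation}\label{eq:sumk}
\sum_jk_j^{-k_j/2}e^{Ck_j}\ll\Delta^{1/2}.
\end{equation}

\begin{lem}\label{lem:taylor}
Let $U_j(s)=\sum_pa_j(p)p^{-s}$ and $\varrho_j=(|U_j|+\sqrt{k_j})/k_j$. For $\Re s\ge1/2$ and $m\ge0$,
\[|E_j|\ll e^{|U_j|},\qquad |e_{j,m}|\le e^{Ck_j}\varrho_j^m,\qquad |E_j-N_j|\le e^{Ck_j}\varrho_j^{k_j}(1+|E_j|).\]
\end{lem}
\begin{proof}
For $|\xi|\le\sqrt{k_j}$ we have $|\xi p^{-s}|\le1/2$, so the generating product has modulus at most $\exp(|\xi U_j|+C|\xi|^2)$. Taking $\xi=1$ gives the first bound, and Cauchy's estimate on $|\xi|=1/\varrho_j$ gives the second. If $\varrho_j\le1/2$, the third follows by summing over $m\ge k_j$. Otherwise bound $|E_j|$ and $|N_j|$ separately, using $\varrho_j^m\le(2\varrho_j)^{k_j}$ for $0\le m\le k_j$.
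\end{proof}

For a Dirichlet series $B=\sum b_nn^{-s}$ put $\|B\|_\tau^2=\sum\tau(n)|b_n|^2/n$.

\begin{lem}\label{lem:norm}
Let $0\le j<J$, $k=k_j$ and $z=y_{j+1}^{1/2}$. Suppose $B$ is $N_0\cdots N_{j-1}$ times one of
\[k^{-k/2},\qquad (U_j/k)^k,\qquad (E_j-N_j)\prod_{p>z}(1-p^{-s})^{W_{j+1}(p)}.\]
Then $\|B\|_\tau^2\le k^{-k}e^{Ck}$.
\end{lem}
\begin{proof}
We majorize coefficients in absolute value. For $a\ge0$, $(1-x)^a$ is majorized by $(1-x)^{-a}$. So $N_i$ is majorized by $\prod(1-p^{-s})^{-a_i(p)}$, while $k^{-k/2}$, $U_j^k/k!$ and $E_j-N_j$ are all majorized by $k^{-k/2}\prod(1-\sqrt kp^{-s})^{-a_j(p)}$. Since $a_0+\dots+a_j+W_{j+1}=W_0$, the series $B$ is majorized by
\[k^{-k/2}\prod_{z<p\le y}(1-r_pp^{-s})^{-1},\]
where $r_p=\sqrt k$ if $a_j(p)>0$ and $r_p=1$ otherwise. Hence $\|B\|_\tau^2\le k^{-k}\prod_{z<p\le y}(1-r_p^2/p)^{-2}\le k^{-k}e^{C(k+j)}$, and $j\ll k$.
\end{proof}

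\begin{proof}[Proof of \eqref{eq:keya}]
With $z=y_{j+1}^{1/2}$, the $j$th term of \eqref{eq:tele} is $B\prod_{p\le z}(1-p^{-s})$, where $B=\sum b_nn^{-s}$ is of the third type in Lemma~\ref{lem:norm} and involves only primes in $(z,y]$. The form $\QQ$ is multiplicative over factors that involve disjoint sets of primes. The primes $p\le z$ contribute $\prod_{p\le z}(1-1/p+1/p^2)\ll1/\log z$. By Cauchy--Schwarz,
\[\QQ(b)=\sum_r\frac1r\Big|\sum_m\frac{b_{rm}}m\Big|^2\le\|B\|_\tau^2\prod_{z<p\le y}\Big(1-\frac1p\Big)^{-1}.\]
As $\log y/\log z\le e^{Ck_j}$, the $j$th term has $\QQ\ll k_j^{-k_j}e^{Ck_j}/\log y$. Now use the triangle inequality for $\QQ^{1/2}$ and \eqref{eq:sumk}.
\end{proof}

\section{Mean values on the critical line}\label{sec:RH}
In this section we assume RH, $T$ is large and $t\in[T,2T]$.

\subsection{Majorants}
For a measurable $G\ge0$ on $[T,2T]$, define its \emph{cost} $\cost(G)$ as the least constant such that
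\[\int_T^{2T}|B(\tfrac12+it)|^2G(t)\dd t\le\cost(G)(T+NT^\delta)\|B\|_\tau^2\]
for all $N$ and all Dirichlet polynomials $B$ of length at most $N$. The cost of a set is that of its indicator. Cost is monotone, homogeneous and countably subadditive. The mean value theorem for Dirichlet polynomials gives $\cost(1)\ll1$.

\begin{lem}\label{lem:cheb}
Let $U(t)=\sum_{p\le z}b_pp^{-1/2-it}$ and $\Sigma=\sum|b_p|^2/p$. If $m\ge1$ is an integer, $z^m\le T^\delta$ and $V>0$, then $\cost(|U|\ge V)\ll(2m\Sigma/V^2)^m$.
\end{lem}
\begin{proof}
Majorize the indicator by $|U/V|^{2m}$ and apply the mean value theorem to $BU^m=\sum c_nn^{-1/2-it}$. By Cauchy--Schwarz and $\tau(ab)\le\tau(a)\tau(b)$,
\[\sum|c_n|^2/n\le\|B\|_\tau^2\|U^m\|_\tau^2\le\|B\|_\tau^2\,2^mm!\,\Sigma^m.\qedhere\]
\end{proof}

\subsection{Clusters of zeros}
Let $\gamma$ run over the ordinates of the nontrivial zeros of $\zeta$, and put
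\[\ZZ(t,L)=\sum_\gamma\frac1{1+L^2(\gamma-t)^2},\qquad \widehat g(r)=\int_{\mathbb{R}} g(x)e^{irx}\dd x .\]

\begin{lem}\label{lem:weil}
Let $g$ be continuous, piecewise $C^2$, supported in $[-\log T,\log T]$ and of total variation $O(1)$. Suppose $|\widehat g(r)|\le\sum_\iota c_\iota(1+L_\iota^2r^2)^{-1}$, a finite sum with $c_\iota\ge0$ and $L_\iota\ge1/T$. Then
\[\sum_n\frac{\Lambda(n)}{\sqrt n}\big(g(\log n)n^{-it}+g(-\log n)n^{it}\big)=-\sum_\gamma\widehat g(\gamma-t)+O\Big(1+\sum_\iota c_\iota\frac{\log T}{L_\iota}\Big).\]
\end{lem}
\begin{proof}
By Weil's explicit formula (see \cite[\S12.2]{MVbook}) applied to $g(x)e^{-itx}$, the error term is exactly
\[\widehat g(-t+\tfrac i2)+\widehat g(-t-\tfrac i2)+\frac1{2\pi}\int_{\mathbb{R}}\widehat g(r-t)\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{ir}2\Big)-\log\pi\Big)\dd r .\]
The first two terms are $O(T^{-1/2})$ by partial integration. The bracket in the integral is $O(\log(2+|r|))$, which gives the claim.
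\end{proof}

\begin{lem}\label{lem:zeros}
There is a constant $C_1\ge1$ with the following property. If $L\ge1/T$ and $V\ge C_1\max\{1,\log T/L\}$, then $\cost(\ZZ(t,L)\ge V)\ll_Ae^{-AV}$ for every $A>0$.
\end{lem}
\begin{proof}
Let $L'=C_1\log T/V$, so $L'\le\min\{L,\log T\}$. There are $O(\log(2+|u|))$ ordinates in $[u,u+1]$, whence $\ZZ(t,L)\ll\log T/\min\{L,1\}$. If $L'<1$ this is $O(V/C_1)$, and the set is empty for $C_1$ large.

If $L'\ge1$, take $g(x)=(1-|x|/L')_+(1+e^{-i\pi x/L'})/L'$. Then
\[\widehat g(r/L')=\frac{4\sin^2(r/2)}{r^2}+\frac{4\cos^2(r/2)}{(r-\pi)^2}\asymp\frac1{1+r^2}.\]
Higher prime powers contribute $O(1)$ in Lemma~\ref{lem:weil}. Hence
\[\ZZ(t,L)\le\ZZ(t,L')\ll V/C_1+|U(t)|,\qquad U(t)=\sum_{p\le e^{L'}}\frac{g(\log p)\log p}{p^{1/2+it}}.\]
For $C_1$ large, $|U|\gg V$ on our set. We may assume that $V$ is large. Lemma~\ref{lem:cheb}, with $\Sigma\ll1$ and $m=\lfloor\delta V/C_1\rfloor$, bounds the cost by $O((C/V)^m)\ll_Ae^{-AV}$.
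\end{proof}

\subsection{Smooth and sharp cutoffs}
For $3\le z\le T$ let
\[F_z(t)=\zeta(\tfrac12+it)\prod_p(1-p^{-1/2-it})^{w(\log p/\log z)}.\]

\begin{lem}\label{lem:F}
We have $\cost(|F_z|^4)\ll(2\log T/\log z)^C$. Consequently the same bound holds for $\cost(|F_z|^2)$.
\end{lem}
\begin{proof}
Let $L=\log z$. The main Proposition of \cite{S}, with its parameter equal to $1$, states that
\[\log|\zeta(\tfrac12+it)|\le\Re\sum_{2\le n\le z}\frac{\Lambda(n)}{n^{1/2+1/L+it}\log n}\Big(1-\frac{\log n}L\Big)+\frac{\log T}L+O\Big(\frac1L\Big).\]
The logarithm of the product in $F_z$ is $-\sum_{n\ge2}\Lambda(n)w(\log n/L)n^{-1/2-it}/\log n+O(1)$. Thus
\[\log|F_z(t)|\le\Re\sum_n\frac{\Lambda(n)g(\log n)}{n^{1/2+it}}+O\Big(\frac{\log T}L\Big),\qquad g(x)=\frac{e^{-|x|/L}(1-|x|/L)_+-w(|x|/L)}{|x|}.\]
The function $Lg(Lx)$ does not depend on $L$, and is even, continuous, piecewise smooth and supported in $[-1,1]$. So $\widehat g(r)\ll(1+L^2r^2)^{-1}$, and Lemma~\ref{lem:weil} gives, for all $3\le z\le T$,
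\begin{equation}\label{eq:Fz}
\log|F_z(t)|\le C_2\big(\log T/\log z+\ZZ(t,\log z)\big).
\end{equation}

Let $\ell=\log(2\log T/\log z)$ and $C_3=4C_1C_2$. Let $V\ge C_4\ell$, with $C_4$ large, and set $z'=\max\{z,T^{C_3/V}\}\le T$. Then
\[\log|F_z|\le\log|F_{z'}|+|U|+O(\ell),\qquad U(t)=\sum_p\frac{w(\log p/\log z')-w(\log p/\log z)}{p^{1/2+it}} .\]
By \eqref{eq:Fz} for $z'$, the inequality $\log|F_z|\ge V$ forces $\ZZ(t,\log z')\ge V/(4C_2)$ or $|U|\ge V/4$. The first event costs $O(e^{-5V})$ by Lemma~\ref{lem:zeros}. The second requires $z'=T^{C_3/V}$. By Lemma~\ref{lem:cheb}, with $\Sigma\ll\ell$ and $m=\lfloor\delta V/C_3\rfloor$, it costs $O((C\ell/V)^m)$, which is $O(e^{-5V})$ if $C_4$ is large enough. Summing over integers $V\ge C_4\ell$ gives $\cost(|F_z|^4)\ll e^{4C_4\ell}$.
\end{proof}

The cutoff at $y$ is sharp and cannot be smoothed, as it defines $\alpha_y$. For it we bound high polynomial moments in place of exponential ones.

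\begin{lem}\label{lem:edge}
Suppose $\nu:=\log T/\log y\ge1/\delta$, and let $U(t)=\sum_{p\le y}(1-w(\log p/\log y_1))p^{-1/2-it}$. For fixed $A>0$,
\[\cost\big((1+|U|/\nu)^{A\nu}\big)\ll e^{C\nu}.\]
\end{lem}
\begin{proof}
Let $L=\log y$ and $L_\iota=2^{-\iota}L$, and let $I_*$ be least with $L_{I_*}\le y^{-1/2}$. Let $l$ be an integer exceeding a large constant, and put $I=\min\{l,I_*\}$. Define
\[g(x)=\frac1x\Big(1-w\Big(\frac x{\log y_1}\Big)\Big)w\Big(1+\frac{x-L}{L_I}\Big),\]
a smooth function supported in $[\delta^3L/2,L]$. The $L^1$ norms of $g$, $g'$, $g''$ are $O(1)$, $O(1/L)$, $O(1/(LL_I))$. Therefore
\[\widehat g(r)\ll\min\Big\{1,\frac1{L|r|},\frac1{LL_Ir^2}\Big\}\ll\sum_{0\le\iota\le I}\frac{2^{-\iota}}{1+L_\iota^2r^2}.\]
We have $U(t)=\sum_n\Lambda(n)g(\log n)n^{-1/2-it}+U^{(l)}(t)+O(1)$, where $U^{(l)}$ runs over primes in $(ye^{-L_I},y]$ with coefficients in $[0,1]$. By Lemma~\ref{lem:weil},
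\[|U|\ll|U^{(l)}|+\sum_{0\le\iota\le I}\big(\nu+2^{-\iota}\ZZ(t,L_\iota)\big).\]
So for a suitable $C_5$, the inequality $|U|\ge C_5l^2\nu$ forces either $\ZZ(t,L_\iota)\ge2^\iota l\nu$ for some $\iota\le I$, or $|U^{(l)}|\ge l\nu$.

By Lemma~\ref{lem:zeros}, the first alternative costs $O(e^{-l\nu})$. If $I=I_*$, then $U^{(l)}\ll1$ trivially and the second is impossible. Otherwise $I=l$ and $L_I>y^{-1/2}$, so the Brun--Titchmarsh inequality shows that $U^{(l)}$ has $\Sigma\ll2^{-l}$. Lemma~\ref{lem:cheb} with $m=\lfloor\delta\nu\rfloor$ bounds the cost by $O(2^{-lm})$. Hence $\cost(|U|\ge C_5l^2\nu)\ll e^{-\delta l\nu/3}$, and the cost in the lemma is
\[\ll e^{C\nu}+\sum_l(1+C_5(l+1)^2)^{A\nu}e^{-\delta l\nu/3}\ll e^{C\nu}.\qedhere\]
\end{proof}

\subsection{The Dirichlet series of the error}
To use Lemma~\ref{lem:edge} we truncate $E_0$ at a point that does not affect the integers we count. Let $k'=\lceil4v/\delta^3\rceil$ and $E_0^\dagger=\sum_{m\le k'}e_{0,m}$, and put
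\begin{equation}\label{eq:R}
R=\zeta\cdot(E_0^\dagger-N_0)Z_1+\zeta\sum_{1\le j<J}N_0\cdots N_{j-1}(E_j-N_j)Z_{j+1}.
\end{equation}
The series $E_0-E_0^\dagger$ is supported on integers exceeding $y_1^{k'/2}\ge X^2$. By \eqref{eq:tele}, the Dirichlet coefficients of $R$ agree with $\alpha_y-1*\lambda$ up to $X^2$. They are real, and the series $R/\zeta$ converges absolutely for $\Re s>0$.

\begin{proposition}\label{prop:R}
For $T\ge X^\delta$,
\[\int_T^{2T}|R(\tfrac12+it)|^2\dd t\ll(T+DT^\delta)\,T^{C/\log y}\,v^{-\theta v}.\]
\end{proposition}
\begin{proof}
Let $\nu=\log T/\log y\ge\delta v$, and work at $s=1/2+it$. For $1\le j\le J$, the weight $W_j(p)$ differs from $w(\log p/\log y_j)$ only if $y_j^{1/2}<p\le y_*$. If such primes exist, then
\[k_{j-1}\gg(\log X/\log y_j)^{2/3}\gg\sqrt{\log X}\gg\sum_{p\le y_*}p^{-1/2}.\]
Thus in all cases $|\zeta Z_j|\le e^{Ck_{j-1}}|F_{y_j}|$, and $U_0=U+O(v)$ with $U$ as in Lemma~\ref{lem:edge}.

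Let $B_j=|N_0\cdots N_{j-1}|\big(k_j^{-k_j/2}+|U_j/k_j|^{k_j}\big)$. This is the sum of the moduli of two polynomials of length at most $D$, both covered by Lemma~\ref{lem:norm}. By Lemma~\ref{lem:taylor} and $E_jZ_{j+1}=Z_j$, the term $j\ge1$ of \eqref{eq:R} is at most
\[e^{Ck_j}B_j\,(|F_{y_j}|+|F_{y_{j+1}}|).\]
The term $j=0$ is at most $e^{Cv}B_0(1+\varrho_0)^{k'}|F_{y_1}|$. Since $1+\varrho_0\ll(\nu/v)(1+|U|/\nu)$ and $k'\ll v\ll\nu$, it is at most
\[e^{C\nu}B_0\big((1+|U|/\nu)^{A\nu}+|F_{y_1}|^2\big)\]
for a constant $A$. Now apply Lemmas~\ref{lem:F} and \ref{lem:edge}, noting that $\log T/\log y_{j+1}\le e^{C(\nu+k_j)}$. For every $j\ge0$, the $j$th term has norm in $L^2[T,2T]$ at most
\[(T+DT^\delta)^{1/2}e^{C\nu}k_j^{-k_j/2}e^{Ck_j}.\]
The result follows from \eqref{eq:sumk} and $e^\nu=T^{1/\log y}$.
\end{proof}

\section{Passage to short intervals}\label{sec:short}
We prove \eqref{eq:keyb}. Let $\Phi(x)$ be the summatory function of the coefficients of $R$. On $[X_i,2X_i]$,
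\begin{equation}\label{eq:diff}
\DD_i(\alpha_y-1*\lambda)(x)=\Phi(x+H_i)-\Phi(x)-\frac{H_i}{K_i}\big(\Phi(x+K_i)-\Phi(x)\big).
\end{equation}

\subsection{Choice of contour}
We have $\sup_{\sigma\ge1/2}|U_j(\sigma+it)|\le\int_{1/2}^\infty|U_j'(\sigma+it)|\dd\sigma$. As $y\le X^\delta$, Minkowski's inequality and the mean value theorem bound the root mean square of this over $t\in[X^\delta,2X^\delta]$ by
\[\ll\log y_j\int_{1/2}^\infty y_{j+1}^{-(\sigma-1/2)/2}\dd\sigma\ll1 .\]
Since $\sum_j1/k_j\ll1/v$, Chebyshev's inequality supplies $T_0\in[X^\delta,2X^\delta]$ with $|U_j(\sigma\pm iT_0)|\le\sqrt{k_j}$ for all $j<J$ and $\sigma\ge1/2$.

Let $\sigma_1=1+1/\log X$, and let $\mathcal C$ be the polygonal path through $1/2-iT_0$, $\sigma_1-iT_0$, $\sigma_1+iT_0$, $1/2+iT_0$. Apply Perron's formula and move the part $|t|>T_0$ to the critical line. This is permitted because, for fixed $X$ and $y$, $R(\sigma+it)\ll|t|^{1/2}$ in that region. For $x>0$ not an integer we obtain $\Phi=\Phi_1+\Phi_2$, where
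\[\Phi_1(x)=\frac1{2\pi i}\int_{\mathcal C}R(s)\frac{x^s}s\dd s,\qquad \Phi_2(x)=\frac1{2\pi}\int_{|t|>T_0}R(\tfrac12+it)\frac{x^{1/2+it}}{1/2+it}\dd t .\]
The last integral is a symmetric limit. By Proposition~\ref{prop:R} it also converges in $L^2(x^{-2}{\rm d}x)$.

\subsection{Low frequencies}
On all of $\mathcal C$ we have $|U_j|\le\sqrt{k_j}$, since $U_j\ll1$ for $\Re s\ge1$. By Lemma~\ref{lem:taylor}, $|E_j-N_j|\le k_j^{-k_j/2}e^{Ck_j}\le1$ there, and the same holds for $E_0^\dagger-N_0$. Also $|E_j|,|N_j|\le e^{C\sqrt{k_j}}$, where $\sum_{j<J}\sqrt{k_j}\ll\sqrt{\log X}$. Finally $|Z_J|\le e^{C\sqrt{\log X}}$ and $\zeta\ll X^\delta$.

Hence $R\ll X^{2\delta}\Delta^{1/2}$ on $\mathcal C$, and $\Phi_1''(x)\ll X^{4\delta}\Delta^{1/2}/x$ for $X\le x\le X^2$. The linear terms cancel in \eqref{eq:diff}, so $\Phi_1$ contributes $O(H_iK_iX^{4\delta}\Delta^{1/2}/X_i)$ to it. As $H_i\le X^{1/2}$, the contribution to \eqref{eq:keyb} is $\ll X^{-1/6+8\delta}\Delta\log y\ll\Delta$.

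\subsection{High frequencies}
Let $X^{-2}\le\kappa\le1$. By Plancherel's theorem and a dyadic summation of Proposition~\ref{prop:R},
\begin{equation}\label{eq:planch}
\begin{split}
\int_0^\infty|\Phi_2(e^\kappa x)-\Phi_2(x)|^2\frac{{\rm d}x}{x^2}&\ll\int_{T_0}^\infty|R(\tfrac12+it)|^2\min\{\kappa^2,t^{-2}\}\dd t\\
&\ll(\kappa+D\kappa^{2-\delta})\kappa^{-C/\log y}v^{-\theta v}\ll\Delta\kappa(1+\kappa X^{1/2}).
\end{split}
\end{equation}
We pass to additive intervals as in \cite{SV}. Let $0<h\le Y/10$. Compare both $\Phi_2(x)$ and $\Phi_2(x+h)$ with $\Phi_2(x+u)$, and average over $u\in[2h,3h]$. This gives
\[\int_Y^{2Y}|\Phi_2(x+h)-\Phi_2(x)|^2\dd x\le\frac4h\int_Y^{3Y}\int_h^{3h}|\Phi_2(x+u)-\Phi_2(x)|^2\dd u\dd x .\]
Substituting $x+u=e^\kappa x$,
\begin{equation}\label{eq:SV}
\frac1h\|\Phi_2(\cdot+h)-\Phi_2\|_Y^2\ll\frac{Y^2}{h^2}\int_{h/(4Y)}^{3h/Y}\int_Y^{3Y}|\Phi_2(e^\kappa x)-\Phi_2(x)|^2\frac{{\rm d}x}{x^2}\dd\kappa .
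\end{equation}

First take $(Y,h)=(X_i,H_i)$. The ratio $h/Y=H/X\le X^{-1/2}$ does not depend on $i$, and the intervals $[X_i,3X_i]$ have bounded overlap. By \eqref{eq:planch}, the sum of \eqref{eq:SV} over all $i$ is $O(\Delta)$.

Next take $(Y,h)=(X_i,K_i)$. The contribution of the long intervals to \eqref{eq:keyb} is
\[\ll\Delta\sum_{0\le i\le\log y}\frac{H_i}{K_i}\Big(1+\frac{K_iX^{1/2}}{X_i}\Big)\ll\Delta\Big(X^{-1/6}+\frac H{X^{1/2}}\Big)\log y\ll\Delta .\]
This completes the proof of Proposition~\ref{prop:key}.

\section{Conclusion of proofs}\label{sec:final}
Suppose $H\le X^{1/2}/y$ and $0\le i\le\log y$. By \eqref{eq:Qbound}, \eqref{eq:keya} and the third part of Lemma~\ref{lem:M}, we have unconditionally
\begin{equation}\label{eq:approx}
\|\DD_i(1*\lambda)-(S_{H_i}\alpha_y-H_iP_y)\|_\per^2\ll H_i\QQ(\beta-\lambda)+\frac{H_i^2}{K_i^2}M(K_i,y)\ll\frac{H_i\Delta}{\log y}.
\end{equation}
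Let $S=S_H\alpha_y-HP_y$, and let $S^\sharp$ be the part of its expansion \eqref{eq:fourier} with $r\le D$. All frequencies of $\DD(1*\lambda)$ have denominator at most $D$. So \eqref{eq:approx} and orthogonality give
\begin{equation}\label{eq:pyth}
\|S-S^\sharp\|_\per^2+\|S^\sharp-\DD(1*\lambda)\|_\per^2\ll H\Delta/\log y .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:avg}}
Take $\theta=1/2-\varepsilon/4$ and $\delta=\varepsilon/100$. Write $M_i=M(H_i,y)$ and $V_i=V^*(X_i,H_i,y)$. Since $H_i\le X^{1/2-3\varepsilon/4}$, Lemma~\ref{lem:M} with $b'=1/2-\varepsilon/2$ gives
\[H_i\Delta\ll M_iv^{-\varepsilon v/5}\log y .\]
Also $D^2/X\le X^{-4\delta}\le v^{-4\delta v}$. By \eqref{eq:approx} and \eqref{eq:LS},
\[\|\DD_i(1*\lambda)\|_{X_i}=M_i^{1/2}(1+O(v^{-\delta v})).\]
The triangle inequality and \eqref{eq:keyb} now yield
\[\sum_{0\le i\le\log y}\big((V_i/M_i)^{1/2}-1\big)^2\ll v^{-2\delta v}\log y .\]
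Since $|x^2-1|\le2|x-1|+(x-1)^2$, Cauchy--Schwarz gives the theorem with $c=\delta$.

\subsection{Proof of Theorem~\ref{thm:main}}
If $y\ge\frac12\log X$, keep only the term $i=0$ in Theorem~\ref{thm:avg}. As $v\ge\log\log X$, we have $v^{-cv}\log y\ll(\log X)^{-A}$.

If $y<\frac12\log X$, no hypothesis is needed. Here $q_y\le4^y\le X^{0.7}$, $|S_K\alpha_y-KP_y|\le2^{\pi(y)}=X^{o(1)}$, and $M(H,y)\ge X^{-o(1)}$ by Lemma~\ref{lem:M}. Periodicity gives $V^*=M(H,y)(1+O(X^{-1/7}))$.

\subsection{Proof of Theorem~\ref{thm:clt}}
Write $M=M(H,y)$. Fix an even $m_0$, and take $\theta=1/(10m_0)$ and $\delta=\theta/100$. Lemma~\ref{lem:M} gives $M\ge Hv^{-o(v)}/\log y$, and $\log y\le e^v$. Hence for every fixed $A$,
\begin{equation}\label{eq:small}
\Delta^{1/2}(H\log y/M)^A\to0 .
\end{equation}
By \eqref{eq:keyb}, \eqref{eq:pyth} and \eqref{eq:LS}, it follows that $\|\DD\alpha_y-S^\sharp\|_X^2=o(M)$.

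Let $\mathbb E$ denote the mean over a period, and $\mu_m$ the standard Gaussian moments. By \cite[Thm.~1]{MS},
\[\mathbb ES^m=\mu_mM^{m/2}+O_m\big(H^{m/2-1/(7m)}(\log y)^{2^m}\big).\]
Apply Lemma~\ref{lem:M} with $b=1/4$, $b'=1/2$ and $X$ replaced by $\max\{H^4,\lceil y^C\rceil\}$. Our hypotheses then give $M\ge H^{1-o(1)}$, so $\mathbb ES^m=(\mu_m+o(1))M^{m/2}$.

The inequality of Montgomery and Vaughan \cite{MV86}, in the form \cite[Lem.~2]{MS}, shows with \eqref{eq:G} that for squarefree $r_1,\dots,r_m>1$,
\[\sum_{\substack{0<a_l<r_l\\ \sum a_l/r_l\in\mathbb Z}}\ \prod_{l\le m}|G_H(a_l/r_l)|\le H^{m/2}\frac{r_1\cdots r_m}{[r_1,\dots,r_m]}.\]
As $|\widetilde\beta(r)|\le1/r$, summing over $r_l\mid q_y$ gives $\mathbb E(S-S^\sharp)^m\ll H^{m/2}(\log y)^{2^m}$ for even $m$. By Cauchy--Schwarz, \eqref{eq:pyth} and \eqref{eq:small},
\[\mathbb E(S-S^\sharp)^{m_0}\le\|S-S^\sharp\|_\per\big(\mathbb E(S-S^\sharp)^{2m_0-2}\big)^{1/2}=o(M^{m_0/2}).\]
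Thus $\mathbb E(S^\sharp)^m=(\mu_m+o(1))M^{m/2}$ for $m\le m_0$.

The absolute values of the coefficients of $S^\sharp$ sum to at most $D^2H$, and the nonintegral frequencies of $(S^\sharp)^m$ lie at distance at least $D^{-m}$ from $\mathbb Z$. So for $m\le m_0$ the mean of $(S^\sharp)^m$ over $[X,2X]$ is $\mathbb E(S^\sharp)^m+O((D^3H)^m/X)$, and this error is $o(1)$.

By Taylor's theorem, the characteristic function of $\DD\alpha_y/\sqrt M$ at a fixed $\xi$ therefore differs from $e^{-\xi^2/2}$ by at most $2\mu_{m_0}|\xi|^{m_0}/m_0!+o(1)$. Let $X\to\infty$ and then $m_0\to\infty$.

\subsection{Proof of Theorem~\ref{thm:lower}}
The case $y<\frac12\log X$ was settled above. Otherwise take $\theta=1/6-\varepsilon/2$ and $\delta=\varepsilon/100$, so that $D\le X^{1/6-\varepsilon/3}$. Write $M=M(H,y)$. Powers of $\log X$ are at most $e^{Cv}$, and by Lemma~\ref{lem:M} both $H\Delta$ and $Hv^{-v/6}e^{Cv}$ are $o(M)$. In particular $HX^{-1/6}=o(M)$.

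By \eqref{eq:pyth} and \eqref{eq:LS}, $\|S^\sharp\|_X^2\sim\|S^\sharp\|_\per^2\sim M$. By Cauchy--Schwarz it suffices to prove
\begin{equation}\label{eq:corr}
\frac1X\sum_{X\le x<2X}\DD\alpha_y(x)S^\sharp(x)\sim M .
\end{equation}
From $G_H(a/r)\ll r/\min\{a,r-a\}$ we see that $S^\sharp\ll D\log X$, and that the sum of $S^\sharp$ over any interval is $O(D^2)$. Interchanging summations, the part of \eqref{eq:corr} involving $S_K$ is $O(HD^2/K)=o(M)$. Up to a boundary error $O(H^2D\log X/X)=o(M)$, the remaining part is
\[\frac1X\sum_{1<r\le D}\widetilde\beta(r)\sum_{\substack{a\bmod r\\(a,r)=1}}|G_H(a/r)|^2\sum_{X<n\le2X}\alpha_y(n)e(an/r).\]
Here $r\mid q_y$, so $(n,r)=1$ and we may expand $e(an/r)$ in Dirichlet characters modulo $r$. Put $A(\chi)=\sum_{X<n\le2X}\alpha_y(n)\chi(n)$. The principal characters contribute
\[\|S^\sharp\|_\per^2\,\frac1{XP_y}\sum_{X<n\le2X}\alpha_y(n)\sim M,\]
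by the fundamental lemma of the sieve. A character modulo $r$ of conductor $f$ has Gauss sum of modulus $\sqrt f$. By \eqref{eq:G}, the other characters contribute $O(H\Xi(\log X)^2/X)$, where
\[\Xi=\sum_{1<f\le D}f^{-1/2}\sum_{\chi\bmod f\ \text{primitive}}|A(\chi)| .\]
It remains to show that $\Xi\ll Xv^{-v/6}e^{Cv}$.

Using $\alpha_y=1*\beta$ and \eqref{eq:rankin},
\[|A(\chi)|\le\sum_{d\mid q_y}\min\{f,2X/d\}\le f^{1-\sigma_0}(2X)^{\sigma_0}\prod_{p\le y}(1+p^{-\sigma_0})\ll Xv^{-5v/6}e^{Cv}.\]
This handles $f\le v^{v/3}$. For larger $f$, split $A=A_1+A_2$ according to whether the argument $d$ of $\beta$ is $\le\sqrt X$ or $>\sqrt X$. By the P\'olya--Vinogradov inequality, $A_1$ contributes $O(\sqrt XD^2\log X)=O(X^{5/6})$ to $\Xi$, which is acceptable.

Let $p^-$ and $p^+$ denote the least and greatest prime factor, with $p^+(1)=1$. Each $d\mid q_y$ with $d>\sqrt X$ factors uniquely as $d_1d_2$ with $\sqrt X<d_1\le p^-(d_1)\sqrt X$ and $p^+(d_2)<p^-(d_1)$. The indicator of the last condition is
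\[\int_0^1e\big((p^-(d_1)-p^+(d_2))\xi\big)\sum_{1\le h\le y}e(-h\xi)\dd\xi,\]
so it can be removed at the cost of a factor $O(\log y)$. After a dyadic decomposition, $A_2$ becomes a combination of bilinear sums over $X<d_1n\le2X$. Their coefficients are bounded by $1$ and $\tau(n)$, with $d_1\asymp N$, $n\ll X/N$ and $\sqrt X\le N\le y\sqrt X$. The large sieve for bilinear forms \cite[Ch.~28]{D} gives, for $F\le D$,
\[\sum_{F<f\le2F}\ \sum_{\chi\bmod f\ \text{primitive}}|A_2(\chi)|\ll(\log X)^C\max_N\big(X(N+F^2)(X/N+F^2)\big)^{1/2}\ll X(\log X)^C .\]
Summing with weight $F^{-1/2}$ over dyadic $F\ge v^{v/3}$ gives the required bound on $\Xi$, and the theorem follows.

\end{document}
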